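# A converse to the Douglas–Nowak criterion for non-amenability of actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas and Nowak showed that an action on a compact space is non-amenable if some quasi-invariant measure has small average squared Hellinger distance to its translates. We prove that for exact groups this criterion becomes necessary and sufficient once the average may have weights of both signs. Moreover, non-amenability is then detected by a dense open set of measures. The same holds for nonsingular actions, where the statement characterizes exactness. Negative weights are needed: we construct a non-amenable action of a free group on a compact space for which every Koopman representation is tempered.

## 1. Introduction

Throughout, $G$ is a countable discrete group and $\lambda$ is its left regular representation. Measures on compact spaces are Radon, and $\|\cdot\|$ denotes the total variation norm on measures. The squared Hellinger distance between probability measures is $H^2(\mu,\mu')=1-\int\sqrt{d\mu\,d\mu'}$.

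A *weight* is a finitely supported function $c:G\to\mathbb R$. For a probability measure $\mu$ on a $G$-space, put
$$E_c(\mu)=\sum_{g\in G}c(g)\,H^2(\mu,g\mu),\qquad \kappa(c)=\inf_{p\in\operatorname{Prob}(G)}E_c(p).$$
The constant $\kappa(c)$ depends only on $G$ and $c$. We call $\mu$ a **witness** if $E_c(\mu)<\kappa(c)$ for some weight $c$.

### Previous results

If $c$ is a symmetric probability measure, then $\kappa(c)=1-\|\lambda(c)\|$. For the uniform measure on a finite symmetric generating set this is $\lambda_1/2$, with $\lambda_1$ normalized as in the proof of [DN, Theorem 7]. That theorem of Douglas and Nowak says that *a compact $G$-space carrying a quasi-invariant witness for this particular weight is not amenable*.

Their other result, [DN, Theorem 3], reduces to this one. Put $\rho_g=dg\nu/d\nu$. Under its hypotheses, [DN, Lemma 6] shows that $(\sup_g\rho_g)\nu$ or $(\inf_g\rho_g)\nu$ is a nonzero finite invariant measure.

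The strongest related results I know of are the following.

* The Koopman representation of an amenable action is *tempered*, that is, weakly contained in $\lambda$ (Kuhn [Ku], Anantharaman-Delaroche [AD2]; see also Nevo [Ne]). This gives the criterion for all weights $c\ge0$.
* For a fixed measure class, temperedness does not imply amenability ([AD2], Marrakchi–Vaes [MV]). One obtains a characterization by also requiring an equivariant conditional expectation $L^\infty(X\times X)\to L^\infty(X)$ ([AD2]; see [Ba] for compact spaces). For exact groups there is also a characterization by crossed products ([Ma], [BEW]).
* Sayag [Sa], following Sayag–Shalom [SS], proved the criterion for all $f$-divergences with nonnegative weights. This is again a sufficient condition for non-amenability.
* Bevilacqua–Bowen [BB] and Frączyk [Fr, Theorem 2.16] characterized amenability for actions of exact groups preserving a $\sigma$-finite measure $m$. In Frączyk's formulation, the joint statistics $m(A_i\cap gA_j)$ of *every finite family* of sets of finite measure must be approximable, up to scale, inside $G$.

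### New results

We show that the distances from a *single, generic* measure to its translates already decide amenability.

**Theorem A.** *An action of $G$ on a nonempty compact Hausdorff space $X$ is topologically amenable if and only if $G$ is exact and no quasi-invariant probability measure on $X$ is a witness.*

*If $G$ is exact and the action is not amenable, then the quasi-invariant witnesses $\mu$ with $dg\mu/d\mu\in L^\infty(\mu)$ for each $g$ are norm dense in $\operatorname{Prob}(X)$.*

A non-exact group has no amenable action on a nonempty compact space. So the criterion is complete whenever there is something to decide.

For a nonsingular action on a probability space $(X,\nu)$, let $P(\nu)$ be the set of probability measures $\mu\ll\nu$, with the norm topology.

**Theorem B.**

1. *If $G\curvearrowright(X,\nu)$ is amenable, then $P(\nu)$ contains no witness.*
2. *If $G$ is exact and $G\curvearrowright(X,\nu)$ is not amenable, then the witnesses form a dense open subset of $P(\nu)$.*
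3. *Every non-exact $G$ has a non-amenable nonsingular action for which $P(\nu)$ contains no witness.*

Part (1) is a routine transference argument. Part (2) is the main result. The next theorem shows that Theorem A detects strictly more actions than the criteria of [DN], [Ku], [AD2] and [Ne] based on temperedness, even when those are applied to all measures on $X$.

**Theorem C.** *There is a non-amenable action of a finitely generated free group on a compact metrizable space $X$ such that the Koopman representation of every quasi-invariant probability measure is tempered. In particular, $E_c(\mu)\ge\kappa(c)$ for all $c\ge0$ and all $\mu\in\operatorname{Prob}(X)$.*

For free groups, one explicit inequality suffices if total variation is used instead.

**Theorem D.** *Let $G$ be free of rank $d\ge2$, and let $S$ consist of a basis and its inverses. A nonsingular action on $(X,\nu)$ is non-amenable if and only if some $\mu\in P(\nu)$ satisfies*
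$$\frac1{|S|}\sum_{s\in S}\tfrac12\|\mu-s\mu\|<1-\frac1d,\qquad\text{equivalently}\qquad\sum_{s\in S}\|\mu\wedge s\mu\|>2 .$$

To prove Theorem B(2), we hide an arbitrary finite family of nonnegative vectors in a small perturbation of one vector. We then recover the family from any nonnegative vector with approximately the same matrix coefficient. This is possible because orthogonal nonnegative functions have disjoint supports. The same feature underlies the use of completely positive cones in optimization; compare [DOV].

## 2. Preliminaries

The group acts on bounded functions by $(gu)(x)=u(g^{-1}x)$. A *partition* is a finitely supported family $u=(u_k)_{k\in G}$ of nonnegative functions on $X$ with $\sum_ku_k=1$. For finite $F\subset G$, put
$$\partial_Fu=\sum_{g\in F}\sum_{k\in G}|gu_k-u_{gk}|.$$

An action on a compact space is *topologically amenable* if $\inf_u\|\partial_Fu\|_\infty=0$ for every $F$, the infimum being over continuous partitions. Taking square roots gives the definition in [DN].

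A nonsingular action is *amenable* if $\inf_u\int\partial_Fu\,d\nu=0$ for every $F$, the infimum being over measurable partitions. This is the Reiter form of Zimmer amenability [AD1, Théorème 3.3].

We use two standard facts.

* The group $G$ is exact if and only if it acts amenably on some nonempty compact space, if and only if it acts amenably on $\beta G$ ([Oz], [BO, Chapter 5]).
* A non-amenable group has a nontrivial *boundary* [Gl]. This is a compact $G$-space $Z$ with more than one point such that the weak\* closure of every orbit in $\operatorname{Prob}(Z)$ contains all point masses. Such a $Z$ is infinite, since otherwise its uniform measure would be invariant.

Fix a fully supported $\sigma\in\operatorname{Prob}(G)$ and let $\tau=\sum_{n\ge1}2^{-n}\sigma^{*n}$. Then $\sigma(g)\,g\tau\le2\tau$. Hence, for any probability measure $\mu$ on a $G$-space and $0<\varepsilon\le1$, the measure
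$$(1-\varepsilon)\mu+\varepsilon\,\tau*\mu\tag{2.1}$$
is quasi-invariant, and each of its Radon–Nikodym derivatives is bounded.

The following lemma is well known.

**Lemma 1.**

(a) *Let $K$ be a compact topologically amenable $G$-space. If there is a unital positive equivariant linear map $\Phi:C(K)\to L^\infty(X,\nu)$, then $G\curvearrowright(X,\nu)$ is amenable.*

(b) *An action on a compact space $X$ is topologically amenable if and only if it is amenable for every quasi-invariant probability measure.*

*Proof.* (a) If $u$ is a continuous partition on $K$, then $\Phi u=(\Phi u_k)_k$ is a partition, and $\partial_F(\Phi u)\le\Phi(\partial_Fu)$.

(b) One direction is immediate. For the other, suppose $\|\partial_Fu\|_\infty\ge\varepsilon>0$ for all continuous partitions $u$. The set
$$\{v\in C(X):v\ge\partial_Fu\text{ for some continuous partition }u\}$$
is convex and misses the open convex set $\{v:\max v<\varepsilon\}$. By Hahn–Banach there is $\omega\in\operatorname{Prob}(X)$ with $\int\partial_Fu\,d\omega\ge\varepsilon$ for all continuous $u$. The quasi-invariant measure $\nu=\tau*\omega$ then satisfies $\int\partial_Fu\,d\nu\ge\tau(e)\varepsilon$. By Lusin's theorem this bound extends to measurable partitions. ∎

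Let $F\subset G$ be finite, and let $\Psi:[0,\infty)^F\to\mathbb R$ be continuous and positively homogeneous of degree one. For finite measures $(\mu_g)_{g\in F}$, the *$\Psi$-integral* $\int\Psi\big((d\mu_g/d\omega)_g\big)\,d\omega$ does not depend on the dominating measure $\omega$. By compactness and homogeneity, for each $\varepsilon>0$ there is $C_\varepsilon$ with
$$|\Psi(x)-\Psi(y)|\le\varepsilon(|x|_1+|y|_1)+C_\varepsilon|x-y|_1.$$
So the $\Psi$-integral is uniformly norm continuous on families of probability measures. Write $I_\Psi(\mu)$ for the $\Psi$-integral of $(g\mu)_{g\in F}$.

**Lemma 2.** *If $G\curvearrowright(X,\nu)$ is amenable, then $I_\Psi(\mu)\ge\inf_{p\in\operatorname{Prob}(G)}I_\Psi(p)$ for every $\mu\in P(\nu)$.*

*Proof.* Let $G$ act diagonally on $X\times G$. For a partition $u$, put
$$\tilde\mu=\sum_k(u_k\mu)\otimes\delta_k,\qquad \mu_g=\sum_k(u_k\cdot g\mu)\otimes\delta_k .$$
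By homogeneity, the $\Psi$-integral of $(\mu_g)_{g\in F}$ equals $I_\Psi(\mu)$. For $g\in F$ we have $\|g\tilde\mu-\mu_g\|\le\int\partial_Fu\,d(g\mu)$. This can be made arbitrarily small, because $\partial_Fu\le2|F|$ and $g\mu\ll\nu$. Hence $I_\Psi(\tilde\mu)$ can be made arbitrarily close to $I_\Psi(\mu)$.

The change of variables $(x,k)\mapsto(k^{-1}x,k)$ turns the action into $g(y,k)=(y,gk)$. It turns $\tilde\mu$ into a measure $\int\delta_y\otimes p_y\,d\omega(y)$, where $\omega$ is a probability measure and $p_y\in\operatorname{Prob}(G)$. Therefore $I_\Psi(\tilde\mu)=\int I_\Psi(p_y)\,d\omega(y)\ge\inf_pI_\Psi(p)$. ∎

Taking $\Psi(x)=\frac12\sum_gc(g)(\sqrt{x_e}-\sqrt{x_g})^2$ proves **Theorem B(1)**. Each $E_c$ is norm continuous, so the set of witnesses is always open.

## 3. Choosing generic group elements

Fix a finite index set $J$ and a finite symmetric set $F\subset G$ containing $e$. Consider words in variables $(t_a)_{a\in J}$ of the form
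$$w=h_0\,t_{a_1}^{\pm1}\,h_1\cdots t_{a_k}^{\pm1}\,h_k,\qquad h_i\in F.$$
Call $w$ **good** if $a_i\ne a_{i+1}$ for all $i$ and $1\le k\le2\,|\{a_1,\dots,a_k\}|$. There are finitely many good words.

The next lemma replaces ping-pong in groups that may have no free subgroups. Its averaging step is the one used in boundary proofs of Powers averaging [Ha2], [Ke].

**Lemma 3.** *Let $Z$ be a nontrivial boundary of $G$, let $m\in\operatorname{Prob}(Z)$, and let $\varepsilon>0$. There are elements $t_a\in G$, $a\in J$, such that $\|wm\wedge m\|<\varepsilon$ for every good word $w$.*

*Proof.* Let $\delta>0$. The space $Z$ is infinite, and only finitely many $z$ satisfy $m(Fz)\ge\delta$. So we can choose points $z_a$ such that the sets $Fz_a$ are pairwise disjoint and have measure less than $\delta$. By regularity, there are open sets $U_a\ni z_a$ such that the sets $FU_a$ have the same two properties.

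*Random elements.* Choose $f\in C(Z)$ with $0\le f\le1_{U_a}$ and $f(z_a)=1$. For every $\omega\in\operatorname{Prob}(Z)$ we have $\sup_g\int f(gz)\,d\omega(z)=1$. By Hahn–Banach, some convex combination of the functions $z\mapsto f(gz)$ exceeds $1-\delta$ everywhere. Thus there is a finitely supported $\sigma_a\in\operatorname{Prob}(G)$ with
$$\sigma_a\{g:gz\notin U_a\}<\delta\qquad\text{for all }z\in Z.$$
Let $g_a,g_a'$ have law $\sigma_a$, all these variables being independent, and set $t_a=g_a(g_a')^{-1}$. Both $t_a$ and $t_a^{-1}$ have a left factor of law $\sigma_a$ that is independent of the other factor. So for any random probability measure $\omega$ independent of $(g_a,g'_a)$,
$$\mathbb E\,(t_a^{\pm1}\omega)(Z\setminus U_a)\le\delta.\tag{3.1}$$

*Cutting a word.* Let $w$ be good, with $\ell$ distinct indices. Consider two conditions on $j\in\{0,\dots,k\}$:

* $j=0$, or $a_j\notin\{a_1,\dots,a_{j-1}\}$;
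* $j=k$, or $a_{j+1}\notin\{a_{j+2},\dots,a_k\}$.

Each holds for exactly $\ell+1$ values of $j$. Since $2(\ell+1)>k+1$, some $j$ satisfies both. Write $w=Lh_jR$ by cutting at $h_j$. For every Borel set $B$,
$$\|wm\wedge m\|=\|h_jRm\wedge L^{-1}m\|\le(h_jRm)(Z\setminus B)+(L^{-1}m)(B).\tag{3.2}$$
If $j<k$, the first variable of $R$ does not recur in $R$, so (3.1) gives $\mathbb E\,(Rm)(Z\setminus U_{a_{j+1}})\le\delta$. Likewise, if $j>0$, then $\mathbb E\,(L^{-1}m)(Z\setminus U_{a_j})\le\delta$. Choose $B$ as follows.

* If $0<j<k$, take $B=h_jU_{a_{j+1}}$, which is disjoint from $U_{a_j}$.
* If $j=0$, take $B=h_0U_{a_1}$. Here $L=e$ and $m(B)<\delta$.
* If $j=k$, take $B=Z\setminus U_{a_k}$. Here $R=e$ and $(h_km)(U_{a_k})<\delta$.

In each case (3.2) gives $\mathbb E\|wm\wedge m\|\le2\delta$. Sum over the good words, whose number does not depend on $\delta$, and take $\delta$ small. ∎

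## 4. From one vector to many

Fix a nonsingular action on $(X,\nu)$. For vectors in $L^2(X,\nu)$, the notation $g\xi$ refers to the Koopman representation:
$$(g\xi)(x)=\rho_g(x)^{1/2}\,\xi(g^{-1}x).$$
Let $Y=G\times\mathbb N$, with $G$ acting on the first coordinate. Write $L^2_+$ and $\ell^2_+(Y)$ for the cones of nonnegative vectors, and put $\varphi_\xi(g)=\langle g\xi,\xi\rangle$.

Call $\xi\in L^2_+$ **tame** if $\varphi_\xi$ is a pointwise limit of functions $\varphi_\zeta$ with $\zeta\in\ell^2_+(Y)$. Translates and positive multiples of tame vectors are tame.

**Lemma 4.** *If $\xi\in L^2_+$ is a unit vector and $\mu=\xi^2\nu$ is not a witness, then $\xi$ is tame.*

*Proof.* We have $H^2(\mu,g\mu)=1-\varphi_\xi(g)$. So for every weight $c$,
$$\sum_gc(g)\varphi_\xi(g)\le\sup_{p\in\operatorname{Prob}(G)}\sum_gc(g)\varphi_{\sqrt p}(g).$$
The weights are exactly the continuous linear functionals on $\mathbb R^G$. By Hahn–Banach, $\varphi_\xi$ lies in the closed convex hull of the functions $\varphi_{\sqrt p}$. A convex combination $\sum_j\alpha_j\varphi_{\sqrt{p_j}}$ equals $\varphi_\zeta$ for $\zeta(g,j)=\sqrt{\alpha_jp_j(g)}$. ∎

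**Lemma 5.** *Suppose $G$ is non-amenable and some tame vector $\xi_0$ is positive almost everywhere. For any $J$ and $F$ as in §3, there is a sequence of tuples $(t_a)_{a\in J}$ in $G$ along which $\langle w\xi,\eta\rangle\to0$ for all good words $w$ and all $\xi,\eta\in L^2(X,\nu)$.*

*Proof.* Normalize $\xi_0$, and choose unit vectors $\zeta_n\in\ell^2_+(Y)$ with $\varphi_{\zeta_n}\to\varphi_{\xi_0}$. Fix a point $z$ of a nontrivial boundary $Z$. Let $m_n$ be the image of the probability measure $\zeta_n^2$ under $(g,j)\mapsto gz$. By Cauchy–Schwarz,
$$\|gm_n-m_n\|\le\|g\zeta_n-\zeta_n\|_2\,\|g\zeta_n+\zeta_n\|_2=2\sqrt{1-\varphi_{\zeta_n}(g)^2}.$$
Let $m$ be a weak\* cluster point of $(m_n)$. By lower semicontinuity of the norm,
$$\|gm\wedge m\|=1-\tfrac12\|gm-m\|\ge1-\sqrt{1-\varphi_{\xi_0}(g)^2}\ge\tfrac12\varphi_{\xi_0}(g)^2 .$$
Lemma 3 now gives a sequence of tuples along which $\varphi_{\xi_0}(w)\to0$ for every good $w$. If $|\xi|,|\eta|\le K\xi_0$, then $|\langle w\xi,\eta\rangle|\le K^2\varphi_{\xi_0}(w)$. Such vectors are dense in $L^2(X,\nu)$. ∎

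The following is the key step.

**Proposition 6.** *Suppose $G$ is non-amenable and the tame vectors have nonempty interior in $L^2_+$. Then for all $\xi_1,\dots,\xi_n\in L^2_+$, all finite $F\subset G$ and all $\varepsilon>0$, there are $\xi'_1,\dots,\xi'_n\in\ell^2_+(Y)$ with*
$$|\langle h\xi_j',\xi_i'\rangle-\langle h\xi_j,\xi_i\rangle|<\varepsilon\qquad(h\in F,\ 1\le i,j\le n).$$

*Proof.* We may assume $e\in F=F^{-1}$. The interior of the tame set contains a vector $\xi_0$ that is positive almost everywhere. After multiplying $\xi_0$ by a large constant, we may assume that
$$\xi_0+\eta\ \text{ is tame whenever }\eta\in L^2_+\text{ and }\|\eta\|^2\le1+\sum_{i=1}^n\|\xi_i\|^2.\tag{4.1}$$
Put $C=\sum_{i=0}^n\|\xi_i\|^2$, and fix an integer $r\ge2$ with $3C/r<\varepsilon$. Define
$$I=\{1,\dots,n\}\times\{1,\dots,r\},\qquad J=I\sqcup\{0\},\qquad\eta_{(i,l)}=r^{-1/2}\xi_i,\qquad\eta_0=\xi_0 .$$
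Take the sequence of tuples $(t_a)_{a\in J}$ from Lemma 5. Below, $o(1)$ refers to this sequence, with all the preceding data fixed.

**Step 1: encoding.** Put
$$\xi=\sum_{a\in J}t_a\eta_a .$$
The words $t_b^{-1}t_a$ with $a\ne b$ are good, so the summands are asymptotically orthogonal. Hence
$$\|\xi\|^2=C+o(1).\tag{4.2}$$
For the same reason, $t_0^{-1}\xi=\xi_0+\eta$ with $\eta\ge0$ and $\|\eta\|^2=\sum_{i\ge1}\|\xi_i\|^2+o(1)$. By (4.1), $\xi$ is eventually tame.

Let $\gamma=t_aht_b^{-1}$, where $a\ne b$ are in $I$ and $h\in F$. We claim that
$$\langle\gamma\xi,\xi\rangle=\langle h\eta_b,\eta_a\rangle+o(1).\tag{4.3}$$
The left side is the sum over $d,d'\in J$ of $\langle t_{d'}^{-1}t_aht_b^{-1}t_d\,\eta_d,\eta_{d'}\rangle$. The term with $d=b$ and $d'=a$ is the main term. If exactly one of these equalities holds, the word reduces to a good word of length $2$. If neither holds, it is a good word of length $4$. This proves (4.3).

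Let also $\gamma'=t_{a'}h't_{b'}^{-1}$, where $a'\ne b'$ are in $I$ and $h'\in F$. We claim that
$$\langle\gamma\xi,\gamma'\xi\rangle=o(1)\qquad\text{if }a'\notin\{a,b\}.\tag{4.4}$$
The words occurring here are
$$t_{d'}^{-1}t_{b'}\,(h')^{-1}\,t_{a'}^{-1}t_a\,h\,t_b^{-1}t_d .$$
If $d'=b'$ or $d=b$, cancellation leaves a good word of length $2$ or $4$. Otherwise the word has length $6$, its adjacent indices are distinct, and it involves the three distinct indices $a,b,a'$. So it is good in this case too. This proves (4.4).

Statements (4.2)–(4.4) involve only finitely many values of $\varphi_\xi$. By tameness, for each sufficiently late tuple we can choose $\zeta\in\ell^2_+(Y)$ so that **(4.2)–(4.4) hold with $\zeta$ in place of $\xi$.**

**Step 2: decoding.** For $a\in I$, let $W_a$ be the pointwise maximum of the functions $t_aht_b^{-1}\zeta$ over $b\in I\setminus\{a\}$ and $h\in F$. At each $y\in Y$, select the two indices $a$ with the largest values $W_a(y)$, breaking ties arbitrarily. Let $Y_a$ be the set of points at which $a$ is selected, and put
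$$\zeta_a=t_a^{-1}(1_{Y_a}\zeta).$$
Every point lies in exactly two of the sets $Y_a$, so
$$\sum_{a\in I}\|\zeta_a\|^2=2C+o(1).\tag{4.5}$$

Let $\gamma=t_aht_b^{-1}$ be as above, and let $y\notin Y_a$. Neither index selected at $y$ is $a$, so at least one of them, say $a'$, lies outside $\{a,b\}$. Then $(\gamma\zeta)(y)\le W_a(y)\le W_{a'}(y)$. Bounding each maximum by a sum and using (4.4), we get
$$\|1_{Y\setminus Y_a}\,\gamma\zeta\|^2\le\sum_{a'\in I\setminus\{a,b\}}\langle\gamma\zeta,W_{a'}\rangle=o(1).$$
The same argument for $\gamma^{-1}=t_bh^{-1}t_a^{-1}$ gives $\|1_{Y\setminus Y_b}\,\gamma^{-1}\zeta\|=o(1)$. Therefore
$$0\le\langle\gamma\zeta,\zeta\rangle-\langle\gamma(1_{Y_b}\zeta),1_{Y_a}\zeta\rangle\le\langle1_{Y\setminus Y_a}\gamma\zeta,\zeta\rangle+\langle\zeta,1_{Y\setminus Y_b}\gamma^{-1}\zeta\rangle=o(1).$$
Since $\langle\gamma(1_{Y_b}\zeta),1_{Y_a}\zeta\rangle=\langle h\zeta_b,\zeta_a\rangle$, equation (4.3) gives
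$$\langle h\zeta_b,\zeta_a\rangle=\langle h\eta_b,\eta_a\rangle+o(1)\qquad(a\ne b,\ h\in F).\tag{4.6}$$

**Step 3: averaging out the diagonal.** Put $\xi_i'=r^{-1/2}\sum_{l=1}^r\zeta_{(i,l)}$, and note that $\xi_i=r^{-1/2}\sum_{l=1}^r\eta_{(i,l)}$. Expand $\langle h\xi'_j,\xi'_i\rangle$ and $\langle h\xi_j,\xi_i\rangle$ accordingly. By (4.6), the terms with $a\ne b$ agree up to $o(1)$. By (4.5),
$$|\langle h\xi_j',\xi_i'\rangle-\langle h\xi_j,\xi_i\rangle|\le\frac1r\sum_{a\in I}\big(\|\zeta_a\|^2+\|\eta_a\|^2\big)+o(1)\le\frac{3C}r+o(1).$$
This is eventually less than $\varepsilon$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem B(2).** Openness was noted in §2. Suppose that the witnesses are not dense in $P(\nu)$. We show that the action is amenable. Every action of an amenable group is amenable, so assume $G$ is non-amenable.

The map $\xi\mapsto\xi^2\nu/\|\xi\|^2$ from $L^2_+\setminus\{0\}$ onto $P(\nu)$ is continuous. By Lemma 4 the tame vectors have nonempty interior, so Proposition 6 applies.

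Choose approximations $\xi\mapsto\xi'$ as in that proposition for each triple consisting of a finite subset of $L^2_+$, a finite subset of $G$, and $\varepsilon>0$. Take limits along a cofinal ultrafilter on this directed set. Expanding squared norms shows that, for $\xi,\eta\in L^2_+$, $s\ge0$ and $g\in G$,
$$\|(\xi+\eta)'-\xi'-\eta'\|\to0,\qquad\|(s\xi)'-s\xi'\|\to0,\qquad\|(g\xi)'-g\xi'\|\to0.$$

Regard $v\in\ell^\infty(G)$ as a function on $Y$, and define
$$B_v(\xi,\eta)=\lim\,\langle v\xi',\eta'\rangle .$$
Then $B_v$ is additive and positively homogeneous in each variable, and $B_{gv}(g\xi,g\eta)=B_v(\xi,\eta)$. Because $\xi',\eta'\ge0$,
$$|B_v(\xi,\eta)|\le\|v\|_\infty\langle\xi,\eta\rangle.\tag{5.1}$$
In particular, $B_v$ vanishes on pairs with disjoint supports. So $A\mapsto B_v(1_A,1_A)$ is additive and is bounded in modulus by $\|v\|_\infty\nu(A)$. It therefore has a density $\Phi(v)\in L^\infty(X,\nu)$. The identity
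$$B_v(\xi,\eta)=\int\Phi(v)\,\xi\eta\,d\nu$$
holds for nonnegative simple functions. It extends to $L^2_+$ by (5.1) and approximation from below.

The map $\Phi:\ell^\infty(G)=C(\beta G)\to L^\infty(X,\nu)$ is linear, positive and unital. It is equivariant because $B_{gv}(g\xi,g\eta)=B_v(\xi,\eta)$. Since $G$ is exact, Lemma 1(a) shows that the action is amenable. ∎

**Proof of Theorem B(3).** If $G$ is not exact, Lemma 1(b) gives a quasi-invariant measure on $\beta G$ for which the action is not amenable. So it suffices to show that no $\mu\in\operatorname{Prob}(\beta G)$ is a witness. We use a local reflexivity argument.

Fix a weight $c$ and $\varepsilon>0$. Piecewise linear approximation on the segment $x+y=1$ gives finitely many $b_j\in\mathbb R$ and $s_j\in[0,1]$ such that
$$\Big|\sqrt{xy}-\sum_jb_j\,|(1-s_j)x-s_jy|\Big|\le\varepsilon(x+y)\qquad(x,y\ge0).\tag{5.2}$$
Let $T_1,\dots,T_N$ list the identity and the operators $(1-s_j)\,\mathrm{id}-s_jg$ for $g\in\operatorname{supp}c$. They act on $\ell^1(G)$, and they act weak\* continuously on $\ell^1(G)^{**}$, the space of measures on $\beta G$.

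The norm $\sum_i\|T_ip\|$ on real $\ell^1(G)$ is equivalent to the usual one. Its bidual norm is given by the same formula, since the second adjoint of the isometric embedding $p\mapsto(T_ip)_i$ is isometric. By Goldstine's theorem there is a net $p_\alpha\to\mu$ weak\* with $\sum_i\|T_ip_\alpha\|\le\sum_i\|T_i\mu\|$. Each summand is weak\* lower semicontinuous, so $\|T_ip_\alpha\|\to\|T_i\mu\|$ for every $i$.

In particular $\|p_\alpha\|\to1$, and also $\sum_kp_\alpha(k)\to1$. After a perturbation tending to zero in norm, we may therefore assume $p_\alpha\in\operatorname{Prob}(G)$. By (5.2),
$$\limsup_\alpha|E_c(p_\alpha)-E_c(\mu)|\le4\varepsilon\|c\|_1.$$
Since $\varepsilon$ is arbitrary, $E_c(\mu)\ge\kappa(c)$. ∎

**Proof of Theorem A.** If the action is topologically amenable, then $G$ is exact, and Theorem B(1) excludes quasi-invariant witnesses.

Now let $G$ be exact and the action non-amenable. By Lemma 1(b), the action is non-amenable for some quasi-invariant $\nu_0$. Given $\omega\in\operatorname{Prob}(X)$, put $\nu=\frac12(\nu_0+\tau*\omega)$. The action on $(X,\nu)$ is non-amenable because $\nu\ge\nu_0/2$, and $\omega\in P(\nu)$. By Theorem B(2), $\omega$ is a norm limit of witnesses. For each such witness $\mu$, the measure (2.1) is still a witness when $\varepsilon$ is small. It is quasi-invariant and has bounded Radon–Nikodym derivatives. ∎

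## 6. Free groups: proof of Theorem D

Theorem D is an analogue of the expected-degree criterion for unimodular random trees [AL]. We use the Cayley tree with edges $\{v,vs\}$, $s\in S$. The action on its compactification $\overline G=G\cup\partial G$ is topologically amenable [BO, Chapter 5].

A finite set $B\subset G$ spans at most $|B|$ edges in either the left or the right Cayley tree. Hence $\sum_s|B\cap sB|\le2|B|$. Integrating over level sets gives $\sum_s\|p\wedge sp\|\le2$ for all $p\in\operatorname{Prob}(G)$. If the action is amenable, Lemma 2 with $\Psi(x)=-\sum_s\min(x_e,x_s)$ gives the same bound on $P(\nu)$.

Conversely, suppose $\sum_s\|\mu\wedge s\mu\|\le2$ for all $\mu\in P(\nu)$. Let $\Theta$ be the weak\* compact convex set of families $(\theta_s)_{s\in S}$ of nonnegative functions in $L^\infty(X,\nu)$ satisfying $\theta_s+s\theta_{s^{-1}}=1$. For such a family,
$$\int(\theta_s+\theta_{s^{-1}})\,d\mu=\int\theta_s\,d\mu+\int(1-\theta_s)\,d(s\mu).$$
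The minimum of this expression over $0\le\theta_s\le1$ is $\|\mu\wedge s\mu\|$. Consequently
$$\min_{\theta\in\Theta}\int\sum_s\theta_s\,d\mu=\frac12\sum_s\|\mu\wedge s\mu\|\le1\qquad(\mu\in P(\nu)).$$
By the minimax theorem, some $\theta\in\Theta$ satisfies $\sum_s\theta_s\le1$ almost everywhere.

Let $D(v,s)\subset\overline G$ be the half-tree, together with its ends, on the $vs$ side of the edge $\{v,vs\}$. For almost every $x$, set
$$m_x(D(v,s))=\theta_s(v^{-1}x),\qquad m_x(\{v\})=1-\sum_s\theta_s(v^{-1}x).$$
These masses are nonnegative. Complementary half-trees have total mass $1$, and so does a vertex together with the half-trees around it. Hence the masses are consistent on the partitions of $\overline G$ into the vertices of a ball and the half-trees leaving it. They define a probability measure $m_x$, and the formulas give $m_{gx}=gm_x$. Now apply Lemma 1(a) to $\Phi(f)(x)=\int f\,dm_x$. ∎

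## 7. Negative weights are needed: proof of Theorem C

Let $N=10^8$, and let $G$ be free on $a_1,\dots,a_N,b_1,\dots,b_N$. Let $S$ consist of these generators and their inverses. Call a nonempty subtree $T$ of the Cayley tree *non-repetitive* if, for all $g\ne e$ and $v\neq v'$,
$$v,\ vg,\ v',\ v'g\in T\quad\Longrightarrow\quad |v^{-1}v'|>2|g|.\tag{7.1}$$
Let $\mathcal T$ be the set of non-repetitive subtrees, and put $X=\mathcal T\sqcup\partial G$, with the left translation action.

Encode a point of $X$ by recording at each vertex the first letter of the path towards that tree or end. At vertices of the tree itself, record $e$. This embeds $X$ equivariantly in $(S\cup\{e\})^G$.

The image is closed. Indeed, $\partial G$ is compact, and any sequence in $\mathcal T$ has a subsequence of one of two kinds. Either the trees share a vertex and converge to a non-repetitive tree, or their closest points to $e$ converge to an end. In both cases the codes converge to the code of the limit. So $X$ is compact and metrizable. Put $\Omega=\{T\in\mathcal T:e\in T\}$.

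### Every Koopman representation is tempered

Let $\nu$ be quasi-invariant. The summand $L^2(\partial G,\nu)$ is tempered because the boundary action is amenable [AD2]. The other summand is the closed span of the translates of $L^2(\Omega,\nu)$. So it suffices to show that each $\xi\in L^2(\Omega,\nu)$ generates a tempered representation.

Fix $n\ge1$ and scalars $(\alpha_g)_{|g|=n}$ with $\sum|\alpha_g|^2=1$. Put
$$R(T)=\sum_{k\in T,\ |k|=n}|\alpha_k|^2.$$
Since $(g\xi)(T)=0$ unless $g\in T$, Cauchy–Schwarz and a change of variables give
$$\int_\Omega\Big|\sum_{|g|=n}\alpha_g\,g\xi\Big|^2d\nu\le\sum_{|g|=n}\int_\Omega R\,|g\xi|^2\,d\nu=\int_\Omega\ \sum_{v\in T,\ |v|=n}R(v^{-1}T)\ |\xi(T)|^2\,d\nu(T).$$
By (7.1), for each $k$ of length $n$ there is at most one $v\in T$ of length $n$ with $vk\in T$. So the sum inside the last integral is at most $1$. By duality,
$$\sum_{|g|=n}|\varphi_\xi(g)|^2\le\|\xi\|^4\qquad(n\ge1).$$
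Haagerup [Ha1, Theorem 3.1] proved that a positive definite function $\varphi$ on a finitely generated free group has tempered GNS representation if $e^{-t|\cdot|}\varphi\in\ell^2(G)$ for all $t>0$. This applies to $\varphi_\xi$, which proves temperedness.

Now let $c\ge0$ and $\mu\in\operatorname{Prob}(X)$. Symmetrizing $c$ does not change $E_c$, so assume $c$ is symmetric. Writing $\mu=\xi^2\,(\tau*\mu)$ with $\xi\ge0$, we obtain
$$\sum_gc(g)\varphi_\xi(g)\le\|\lambda(c)\|=\sup_{p\in\operatorname{Prob}(G)}\sum_gc(g)\varphi_{\sqrt p}(g).$$
This says that $E_c(\mu)\ge\kappa(c)$.

### The action is not amenable

We use the local lemma method for non-repetitive colourings [AGHR]. Fix $L\ge1$. By residual finiteness, the free group $F_2=\langle a,b\rangle$ has a finite quotient $Q$ whose Cayley graph has girth greater than $2L$. Colour its edges independently and uniformly from $\{1,\dots,N\}$.

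Let $1\le n\le L$ and $x\in Q$, and let $u,w\in F_2$ satisfy $1\le|u|\le2n$ and $|w|=n$. The corresponding *bad event of order $n$* is that the paths spelling $w$ from $x$ and from $xu$ carry the same sequence of colours.

Since $x\ne xu$, corresponding edges of the two paths are distinct. The event involves between $n$ and $2n$ edges, and it forces their colours to agree in classes of size at least two. Its probability is therefore at most $N^{-n/2}=10^{-4n}$. Counting the choices of position, $u$ and $w$, a given edge is involved in at most
$$2n\cdot(2\cdot9^n)\cdot(2\cdot3^n)\le216^n$$
events of order $n$.

The Lovász local lemma [AS, Lemma 5.1.1] states that all bad events can be avoided if there are numbers $y_A\in[0,1)$ with $\mathbb P(A)\le y_A\prod_{B}(1-y_B)$. Here $B$ ranges over the other events sharing an edge with $A$. Take $y_A=10^{-3n}$ for events of order $n$. The condition holds because
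$$\prod_{m\ge1}(1-10^{-3m})^{2n\cdot216^m}\ge\exp\Big(-4n\sum_{m\ge1}0.216^m\Big)\ge e^{-2n}\ge10^{-n}.$$

Fix a colouring with no bad event. Read an $a$-edge of colour $i$ as $a_i$, and a $b$-edge of colour $i$ as $b_i$. For $x\in Q$, let $T_x\subset G$ be the set of words read along non-backtracking paths from $x$. It is a $4$-regular subtree containing $e$, and forgetting colours maps it isometrically onto $F_2$. Since no bad event occurs, it satisfies (7.1) for $|g|\le L$.

Let $\mu_L$ be the law of $T_x$ for uniform $x\in Q$. Moving the base point along an edge labelled $s$ shows that, for each $s\in S$,
$$s\big(\mu_L|_{\{T:\,s^{-1}\in T\}}\big)=\mu_L|_{\{T:\,s\in T\}} .\tag{7.2}$$

Let $\mu$ be a weak\* cluster point of $(\mu_L)$, as $L\to\infty$, on the compact space of all subtrees containing $e$. Then $\mu$ is supported on $4$-regular non-repetitive trees, so it is a measure on $\Omega\subset X$. It satisfies (7.2), because the sets involved are clopen. Hence
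$$\sum_{s\in S}\|\mu\wedge s\mu\|\ge\sum_{s\in S}\mu\{T:s\in T\}=4>2 .$$
By Theorem D, the action on $(X,\tau*\mu)$ is not amenable. So the action on $X$ is not topologically amenable. ∎

Free groups are exact, so by Theorem A this space carries a norm dense set of witnesses. Every weight that detects one of them takes a negative value.
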